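\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Shocks of surface waves]{Shocks and waves of permanent form for the amplitude equation of the plasma--vacuum interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlocal equation for the leading amplitude of weakly nonlinear surface waves on the plasma--vacuum interface. It also governs current-vortex sheets and a standard model of Rayleigh waves. Our aim is to construct and describe its singular solutions.

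We prove that at a shock the front has the form $\sgn(x)|x|^{2/3}$, and we compute the energy that the shock absorbs or emits. We classify the piecewise continuous waves of permanent form: up to a factor, there is exactly one for each even number of prescribed singular points, in any position. We also construct a decaying sawtooth with one shock per period and a $k^{-5/3}$ spectrum, and an infinite-dimensional family of global solutions converging to it.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with weakly nonlinear surface waves on a plasma--vacuum interface once they are no longer smooth.

An ideal incompressible plasma, separated by a free surface from a vacuum in which the Maxwell equations hold, carries waves localized near that surface. About a linearly stable planar state, Secchi and Yuan \cite{SY} construct highly oscillating approximate solutions of any order of accuracy. The interface is $x_3=\e^2\varphi(t,y',\theta)+\cdots$, where $\theta$ is the fast phase. The Fourier coefficients of $\varphi$ in $\theta$ solve
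\begin{equation}\label{amp}
(\partial_t+\mathbf v\cdot\nabla_{y'})\widehat\varphi(k)+i\kappa\,\sgn(k)\sum_{k_1+k_2=k}\frac{|k||k_1||k_2|}{|k|+|k_1|+|k_2|}\,\widehat\varphi(k_1)\widehat\varphi(k_2)=0,
\end{equation}
with constants $\mathbf v\in\R^2$ and $\kappa\ne0$. Hamilton, Il'insky and Zabolotskaya \cite{HIZ95} proposed this equation as a model for Rayleigh waves. Al\`i and Hunter \cite{AH} derived it for current-vortex sheets (see also \cite{PC}), and Secchi \cite{Se} for the two-dimensional plasma--vacuum interface.

Smooth solutions of \eqref{amp} exist for a short time \cite{Hu06}, and the construction in \cite{SY} is confined to that time. In computations the slope of the front later becomes infinite while the front stays continuous \cite{AH,HIZ95}, and periodic Rayleigh waves take the shape of a cusped sawtooth \cite{Za}; see the survey \cite{Hu11}. For the Burgers equation this stage is described by three elementary objects: the jump with its dissipation rate, the sawtooth, and the square waves. We know of no earlier proof that \eqref{amp} has a counterpart of any of them.

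The existence of waves of permanent form has even been disputed. Parker and Talbot \cite{PT} computed such waves, with singular profiles, for the related kernel of elasticity; see also \cite{SP}. Hamilton, Il'insky and Zabolotskaya \cite{HIZ93} found them only under artificial constraints on the spectrum.

Our aim is to supply all three objects for \eqref{amp}. We use two structures of its nonlocal flux. At each point the flux is a quadratic form with a single positive direction, so it obeys a reversed Cauchy--Schwarz inequality. On profiles with completely monotone Fourier coefficients, the equation has a comparison principle.

The rest of this section contains the setting and the main results. Section~\ref{s:flux} studies the flux, and Section~\ref{s:shock} determines the local form of a shock. The waves of permanent form and the sawtooth are constructed in Sections~\ref{s:perm} and~\ref{s:saw}. Section~\ref{s:diss} treats the dissipation of energy. Two computations are left to the appendices.

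\subsection{Settings}

\subsubsection{The unknown}
We follow a ray $y'-t\mathbf v=\mathrm{const}$, write $x\in\T=\R/2\pi\mathbb Z$ for $\theta$, and put $u=\kappa|D|\varphi$. Then \eqref{amp} becomes
\begin{equation}\label{eq}
\partial_tu+\tfrac12\partial_xF(u)=0,\qquad
\widehat{F(u)}(k)=\sum_{k_1+k_2=k}\frac{2|k|\,\widehat u(k_1)\widehat u(k_2)}{|k|+|k_1|+|k_2|},
\end{equation}
where the term $k_1=k_2=0$ is read as $\widehat u(0)^2$. We shall see that $F$ maps $L^2$ to $L^1$. For constant $c$ we have $F(u-c)=F(u)-2cu+c^2$.

All unknowns are real. We write $\langle u\rangle$ for the mean of $u$, and $\cH$ for the Hilbert transform, so that $|D|=\cH\partial_x$. When $\langle u\rangle=0$, $\psi$ is the primitive of $u$ with zero mean; indices on $u$ are carried over to $\psi$. A \emph{weak solution} is a function $u\in L^2_{\rm loc}$ of $(t,x)$, with zero mean in $x$, that solves \eqref{eq} in distributions. Its \emph{energy} is $E(u)=\frac12\int_\T u\,|D|^{-1}u\,dx$. A \emph{travelling wave} is a pair $(u,c)$, with $0\ne u\in L^2(\T)$, such that $u(x-ct)$ is a weak solution.

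\subsubsection{Shocks}
\begin{Def}
A function $w\in L^2(\T)$ has a \emph{shock} at $x_0$ if $F(w)\in H^{3/4}$ near $x_0$ and, for some $c_0>0$ and one choice of sign,
\[
\pm\sgn(x-x_0)\,w(x)\ge c_0\quad\text{a.e. near }x_0 .
\]
The shock is \emph{compressive} for the sign $-$ and \emph{expansive} for the sign $+$. A solution $u$ has a shock of speed $c$ at $(t,x_0)$ if $u(t)-c$ has a shock at $x_0$.
\end{Def}

The inequality with the sign $-$ is the Lax condition. Since $\partial_xF(u-c)=-2(\partial_t+c\partial_x)u$, the condition on $F$ holds whenever the derivative of $u$ along the shock is square integrable. No asymptotic form is assumed.

\subsubsection{Completely monotone profiles}
A sequence $(c_k)_{k\ge1}$ is \emph{completely monotone} if $c_k=\int_{[0,1]}r^{k-1}d\mu(r)$ for a finite positive measure $\mu$. Let $\cV$ be the cone of functions $-\sum_{k\ge1}b_k\sin kx\in L^2(\T)$ with $(b_k)$ completely monotone. Let $\cC$ be the cone of even functions in $L^1(\T)$ whose cosine coefficients of index $k\ge1$ are completely monotone. We write $f\preceq\tilde f$ if $\tilde f-f\in\cC$. This relation ignores additive constants.

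\subsection{The main results}

\begin{Thm}\label{t:cusp}
Let $w$ have a shock at $x_0$. Then $w$ is continuous in a punctured neighbourhood of $x_0$, and there is $A\ne0$ such that, as $x\to0$,
\[
w(x_0+x)\sim A\,\sgn(x)|x|^{-1/3}.
\]
The function $\phi=|D|^{-1}(w-\langle w\rangle)$ satisfies
\[
\phi(x_0+x)-\phi(x_0)\sim\tfrac{3\sqrt3}{2}A\,\sgn(x)|x|^{2/3}.
\]
Moreover, $r^{1/3}w(x_0+r\,\cdot)$ stays bounded in $C^{1/5}(\{\frac12\le|x|\le2\})$ as $r\to0$.
\end{Thm}

We call $A$ the \emph{strength} of the shock. In particular, there are no bounded shocks. The exponent is the one predicted by a dimensional count of the energy flux, and we claim no novelty for its value. The point is that it is forced.

\begin{Thm}\label{t:perm}
{\rm(i)} Let $\Sigma\subset\T$ consist of $2n$ points, $n\ge1$. There is a travelling wave $(u,c)$ such that $u\in C^\infty(\T\setminus\Sigma)$ and $u-c$ has a shock at each point of $\Sigma$. These shocks are alternately compressive and expansive.

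{\rm(ii)} Every travelling wave that is continuous outside a finite set is of this form, and $\Sigma$ determines $(u,c)$ up to a nonzero real factor. More generally, any travelling wave is determined up to a positive factor by the function $\sgn(u-c)$.
\end{Thm}

\begin{Thm}\label{t:saw}
{\rm(i)} There is $u_*=-\sum b_k\sin kx\in\cV$ such that $u_*(x)/t$ is a weak solution for $t>0$. The profile $u_*$ is real analytic and increasing on $(0,2\pi)$. It has a compressive shock at $0$, of strength $A_*<0$, and
\[
b_k\sim\frac{2|A_*|}{\Gamma(1/3)}\,k^{-2/3}\qquad(k\to\infty).
\]

{\rm(ii)} Let $0<T_1\le T_2$, and let $u_0\in\cV$ satisfy $F(u_0)\in\cC$ and $\psi_*/T_2\preceq\psi_0\preceq\psi_*/T_1$. There is a weak solution $u\in C([0,\infty);L^2)$ with $u(0)=u_0$, real analytic in $x\in(0,2\pi)$, such that
\[
\frac1{t+T_2}\le\frac{u(t,x)}{u_*(x)}\le\frac1{t+T_1}\qquad(t\ge0,\ x\notin\pi\mathbb Z).
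\]
Every $f$ with zero mean and $2\psi_*/T_2^2\preceq f\preceq2\psi_*/T_1^2$ equals $F(u_0)$ for one of these data.
\end{Thm}

Thus the Fourier coefficients of the sawtooth front decay like $k^{-5/3}$. For $T_1<T_2$ the data in (ii) form an infinite-dimensional family, because the representing measure of $\psi_*$ has infinite support.

\begin{Thm}\label{t:energy}
Let $u$ be a weak solution on a bounded time interval $I$.

{\rm(i)} If $u\in L^3(I\times\T)$, its energy is constant.

{\rm(ii)} If $u,F(u)\in L^2(I\times\T)$, its energy is absolutely continuous. At almost every time at which $u$ is locally $C^{1/5}$ outside finitely many shocks, of strengths $A_j$,
\[
\frac{dE}{dt}=\Big(\pi-\frac{3\sqrt3}2\Big)\sum_jA_j^3 .
\]
\end{Thm}

The constant is positive, so compressive shocks absorb energy and expansive ones emit it. The sawtooth lies in $L^{3,\infty}(\T)$ and its energy is $E(u_*)t^{-2}$, so (i) is sharp. The waves of Theorem~\ref{t:perm} satisfy $\sum A_j^3=0$, and each of them contains sources of energy. For the kernel in \eqref{amp}, this accounts for both sides of the dispute: singular waves of permanent form exist, but none has only compressive shocks.

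All these results concern the amplitude equation. We do not claim that the expansion of \cite{SY} remains valid near a shock. We also do not prove that a general smooth wave develops into a shock, or that the Cauchy problem has a unique solution.

\section{The nonlocal flux}\label{s:flux}

\subsection{The square function}
Functions on $\T$ are regarded as periodic functions on $\R$. Let $P_y(x)=y/(\pi(x^2+y^2))$ and $z=x+iy$. The Poisson extensions of $u,v,h$ are denoted by $U,V,H$, and $\iint$ is the integral over $y>0$. Define
\begin{equation}\label{G}
G(u,v)(x)=2\iint yP_y(x-x')\,\nabla U\cdot\nabla V(x',y)\,dx'dy,
\end{equation}
and put $G(u)=G(u,u)$, $g(u)=G(u)^{1/2}$. The function $g(u)$ is equivalent to the Littlewood--Paley function $g_2^*(u)$. Hence $g$ is bounded on $L^p$ for $2\le p<\infty$ \cite[Ch.~IV]{St}. Direct integration gives
\begin{equation}\label{symb}
G(e^{ikx},e^{ilx})=\frac{\min(|k|,|l|)}{\max(|k|,|l|)}\,e^{i(k+l)x}\quad\text{if }kl<0,
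\end{equation}
and $0$ if $kl\ge0$. Comparison with \eqref{eq} yields
\begin{equation}\label{F}
F(u)=u^2-G(u).
\end{equation}
We use \eqref{F} to define $F$ on $\R$ as well. At each point $x$, $G(\cdot,\cdot)(x)$ is a scalar product on functions modulo constants. In particular, $g$ is pointwise subadditive.

The following identities are checked on Fourier modes:
\begin{gather}
\langle G(u,v)\rangle=\langle uv\rangle-\langle u\rangle\langle v\rangle\ \text{ on }\T,\qquad \int_\R G(u)=\int_\R u^2,\label{mean}\\
\int F(u)h\,dx=-2\iint U^2\,\partial_yH=4\iint yU\,\nabla U\cdot\nabla H .\label{green}
\end{gather}
In \eqref{green}, $u\in L^2(\R)$ and $h$ is a Schwartz function. The first equality also holds on $\T$ if $\langle h\rangle=0$. It follows that $F(u_n)\to F(u)$ in distributions whenever $u_n\rightharpoonup u$ in $L^2(\T)$.

\subsection{Localization}
Let $G_\e$ be the part $y<\e$ of the integral \eqref{G}, and let $G^1=G-G_1$. If $u$ belongs to $L^2(\T)$, $L^2(\R)$ or $L^{3,\infty}(\R)$, the decay of $\nabla U$ shows that $G^1(u)$ is smooth, with derivatives bounded in terms of the norm of $u$. It is positive unless $u$ is constant. On $\T$ we have
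\begin{equation}\label{lower}
G(u)\ge G^1(u)\ge c\int_1^\infty\!\!\int_\T|\nabla U|^2\,dx\,dy .
\end{equation}
Put $N(u)^2=\int_\R u^2(1+x^2)^{-1}dx$.

\begin{Lem}\label{l:loc}
Let $I\Subset J$ be bounded open intervals, $\zeta\in C_c^\infty(\R)$, $0<\e\le1$ and $N(u)<\infty$.

{\rm(i)} If $\zeta=1$ on $J$, then $\|G_\e(u)-G_\e(\zeta u)\|_{H^{3/4}(I)}\le C\e^{1/4}N(u)^2$. Also $\|G_1(u)-G_\e(u)\|_{C^k(I)}\le C_{k,\e}N(u)^2$ for all $k$.

{\rm(ii)} If $u\in H^s(J)$ with $s>\frac12$, then $G_1(u)\in H^{s+\beta}(I)$, where $2\beta=\min(s-\frac12,\frac12)$.

{\rm(iii)} If $u\in L^2(\T)$, then $\|F(\zeta u)-\zeta^2F(u)\|_{L^2(\R)}\le C\|u\|_{L^2(\T)}^2$.
\end{Lem}

The proof is in Appendix~\ref{a:loc}.

\section{The shock problem}\label{s:shock}

We prove Theorem~\ref{t:cusp} by blowing up the solution at the shock. This requires a scale-invariant upper bound, a regularity estimate on either side of the shock, and a quantity that is almost monotone with respect to the scale.

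\subsection{The upper bound}
For $u\in L^2(\R)$ let $W(z)=\frac1\pi\int u(s)(s-z)^{-1}ds$. Then $\Im W=U$, and $W=-\cH u+iu$ on $\R$.

\begin{Lem}\label{l:up}
Let $u\in L^2(\R)$ have compact support, with $u\ge0$ a.e.\ or $xu\ge0$ a.e. Let $\e\ge0$, and suppose that $f=F(u)+\e u^2\in L^2(\R)$. Then, for all $b>0$,
\begin{equation}\label{up}
\int\frac{u^4}{b^2+u^2}\,dx\le C\Big(\frac{\|f\|_2\|u\|_2}{b}+\e\|u\|_2^2\Big).
\end{equation}
If $\e=0$, then $u\in L^{3,\infty}$ and
\begin{equation}\label{logid}
\int F(u)\log|1+W/b|\,dx=4\iint\frac{yU^2|\nabla U|^2}{|b+W|^2}.
\end{equation}
\end{Lem}

\begin{proof}
Assume $u\ne0$. Either $\Im W>0$ or $\Im(zW)=P_y*(xu)>0$. In both cases $W$ omits $(-\infty,0]$. Hence $\log(1+W/b)$ is holomorphic, it vanishes at infinity, and its imaginary part is bounded by $C\min(1,|W|/b)$. Its real part $H=\log|1+W/b|$ is therefore the Poisson extension of some $h\in L^2\cap BMO$, with $\|h\|_2\le C\|u\|_2/b$. By the Cauchy--Riemann equations,
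\[
\nabla U\cdot\nabla H=U|\nabla U|^2/|b+W|^2 .
\]
So the right-hand side of \eqref{logid} equals $Q(u,h):=4\iint yU\nabla U\cdot\nabla H$.

As a trilinear form, $Q$ is bounded on $L^\infty\times L^2\times L^2$. It is also bounded on $L^2\times L^2\times BMO$, since $y|\nabla H|^2$ is a Carleson measure \cite{FS}. Let $h_n$ be $h$ truncated at $\pm n$. Then $h_n$ is bounded in $BMO$ and tends to $h$ in $L^2$. Approximating $u$ by Schwartz functions in \eqref{green}, we obtain
\[
\int F(u)h_n=Q(u,h_n)\to Q(u,h).
\]
This proves \eqref{logid} if $\e=0$. In general it gives $Q(u,h)\le\|f\|_2\|h\|_2+\e\int u^2h_-$, where $h_-$ is the negative part of $h$. Where $|W|\le b/2$ we have $h_-\le\log2$. Elsewhere $u^2h_-\le u^2\log_+(b/|u|)\le b^2\le4|W|^2$. Thus $Q(u,h)$ is bounded by the right-hand side of \eqref{up}.

The function $\Theta=U^4/|b+W|^2$ satisfies $0\le\Delta\Theta\le12U^2|\nabla U|^2/|b+W|^2$. Green's formula on $\{y>\tau\}$ and Fatou's lemma, as $\tau\to0$, give
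\[
\int_\R \frac{u^4}{b^2+|W|^2}\le2\int_\R\frac{u^4}{|b+W|^2}\le6\,Q(u,h).
\]
Let $p(t)=t^4/(b^2+t^2)$. Split $u$ at height $b$ and use the boundedness of $\cH$ on $L^2$ and $L^4$. This yields $\int p(|W|)\le C\int p(u)$. For $K\ge1$, distinguishing the cases $|W|\le K|u|$ and $|W|>K|u|$, we have
\[
p(u)\le K^2\frac{u^4}{b^2+|W|^2}+K^{-2}p(|W|).
\]
We integrate and absorb the last term for large $K$. This is \eqref{up}. If $\e=0$, it implies $|\{|u|>b\}|\le Cb^{-3}$.
\end{proof}

\subsection{Regularity where the sign is constant}

\begin{Lem}\label{l:reg}
Let $I\Subset J$ be bounded open intervals. Suppose that $u\ge0$ and $u^2=G_1(u)+q$ on $J$, where $q\ge c>0$ and $N(u)+\|q\|_{H^{3/4}(J)}\le M$. Then $\|u\|_{C^{1/5}(I)}\le C(I,J,c,M)$. If $q\in C^\infty(J)$, then $u\in C^\infty(J)$.
\end{Lem}

\begin{proof}
Take $I\Subset I'\Subset J$ and $\zeta\in C_c^\infty(J)$ equal to $1$ near $\overline{I'}$. Put $w=\zeta u$. By Lemma~\ref{l:loc}(i) we can fix $\e$ so that, on $I'$,
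\[
w^2=G_\e(w)+p,\qquad p\ge c/2,\qquad\|p\|_{H^{3/4}(I')}\le C.
\]
Let a tilde denote translation by a small $\eta$, and let $\delta=\tilde w-w$. At each point,
\[
2G_\e(w,\tilde w)\le\frac{\tilde w}wG_\e(w)+\frac w{\tilde w}G_\e(\tilde w).
\]
Substituting the equations for $w$ and $\tilde w$, we find
\[
-F(\delta)\ge G_\e(\delta)-\delta^2\ge pZ^2-(\tilde p-p)\frac\delta{\tilde w},\qquad Z=\frac{|\delta|}{\sqrt{w\tilde w}} .
\]
We have $|\delta|/\tilde w\le Z+Z^2$, and $|\tilde p-p|\le c/4$ for small $\eta$. Hence $Z^2\le-CF(\delta)+C|\tilde p-p|^2$. Also $|\log\tilde w-\log w|\le Z$.

Multiply by $0\le\chi\in C_c^\infty(I')$ and use \eqref{green}. Since $|\partial_yP_y*\chi|\le C(1+y)^{-2}$,
\[
\int\chi|\log\tilde w-\log w|^2\le C\|\delta\|_{H^{-1/2}}^2+C\int\chi|\tilde p-p|^2 .
\]
Integration against $|\eta|^{-1-2s}d\eta$ gives
\begin{equation}\label{gain}
\|\log u\|_{H^s(I)}\le C\big(1+\|\zeta u\|_{H^{s-1/2}}\big),\qquad\tfrac12\le s\le\tfrac34 .
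\end{equation}
This holds for every $I\Subset J$. With $s=\frac12$, Trudinger's inequality $\|f\|_{L^m}\le C\sqrt m\|f\|_{H^{1/2}}$, $m\ge2$, bounds $u$ in $L^4_{\rm loc}(J)$. From $|\tilde u-u|\le(u+\tilde u)|\log\tilde u-\log u|^{1/2}$ we then get $\|\tilde u-u\|_{L^2_{\rm loc}}\le C|\eta|^{1/4}$. Thus $u$ is bounded in $H^{1/5}_{\rm loc}$. Now \eqref{gain} with $s=\frac7{10}$ bounds $\log u$, and hence $u$, in $H^{7/10}_{\rm loc}\subset C^{1/5}_{\rm loc}$. For smooth $q$, apply Lemma~\ref{l:loc}(ii) repeatedly to $u=(q+G_1(u))^{1/2}$.
\end{proof}

\subsection{The homogeneous solution}
Let $\omega(x)=\sgn(x)|x|^{-1/3}$. Its Poisson extension is $\Omega=\Im\big(2(-iz)^{-1/3}\big)$. The next lemma is proved in Appendix~\ref{a:alg}.

\begin{Lem}\label{l:ker}
We have $G(\omega)=\omega^2$. There is a function $K\ge0$ such that, for odd $u\in L^2(\R)$ and a.e.\ $x>0$,
\[
x^{1/3}G(u,\omega)(x)=Tu(x):=\int_0^\infty u(xt)K(t)\frac{dt}t .
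\]
The function $\lambda(b)=\int_0^\infty t^{-b}K(t)\,dt/t$ is finite for $-\frac13<b<\frac53$. It satisfies $\lambda(0)>1$, $\lambda(\frac13)=1$ and $\lambda'(\frac13)<0$.
\end{Lem}

\subsection{Proof of Theorem \ref{t:cusp}}
We may assume that $x_0=0$ and, since $F(-w)=F(w)$, that the shock is expansive. Let $u=\zeta w$ on $\R$, where $\zeta\ge0$ has small support and equals $1$ near $0$. Then $xu\ge0$. By Lemma~\ref{l:loc}, $F(u)\in L^2(\R)$ and $F(u)\in H^{3/4}$ near $0$. By Lemma~\ref{l:up}, the functions $u_r(x)=r^{1/3}u(rx)$ are bounded in $L^{3,\infty}(\R)$.

\subsubsection{The monotone quantity}
On some interval $(-\delta_0,\delta_0)$ we have $|u|\ge c_0$ and $\big||u|-g(u)\big|\le|F(u)|^{1/2}\le C_0$. By the Cauchy--Schwarz inequality,
\[
D[u](x):=g(u)(x)-|x|^{1/3}G(u,\omega)(x)\ge0 .
\]
The odd part of $u$ is $u_o(x)=\frac12(|u(x)|+|u(-x)|)$ for $x>0$. Adding the identities at $x$ and $-x$, we obtain
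\begin{equation}\label{super}
u_o-Tu_o=\tfrac12\big(D[u](x)+D[u](-x)\big)+R,\qquad|R|\le C_0\quad\text{on }(0,\delta_0).
\end{equation}
Put $x=e^\tau$, $a(\tau)=x^{1/3}u_o(x)$ and $\mu(s)=e^{-s/3}K(e^s)$. Then $\mu$ is a probability density with exponential moments and with mean $-\lambda'(\frac13)>0$. The $L^{3,\infty}$ bound gives $\int_\tau^{\tau+1}a\le C$. Hence
\[
B(\tau)=\int_\R\mu(s)\int_0^sa(\tau+t)\,dt\,ds
\]
is bounded, and $B'(\tau)=-x^{1/3}(u_o-Tu_o)$. The term $x^{1/3}R$ is integrable at $\tau=-\infty$. So \eqref{super} shows that $B(-\infty)$ exists and that
\begin{equation}\label{defect}
\int_0^{\delta_0}D[u](x)\,x^{-2/3}dx<\infty .
\end{equation}

\subsubsection{The blow-up limit}
Let $u_r\rightharpoonup v$ weak-$*$ in $L^{3,\infty}$ along a sequence $r\to0$. The Poisson extensions converge locally uniformly, with their derivatives. We have $\int_1^2g(u_r)\le C$, and \eqref{defect} gives $\int_1^2D[u_r]\to0$. So there are points $x_r\in(1,2)$ at which $g(u_r)$ is bounded and $D[u_r]\to0$. With $A_r=x_r^{1/3}g(u_r)(x_r)$,
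\[
G(u_r-A_r\omega)(x_r)=2\,g(u_r)(x_r)\,D[u_r](x_r)\to0 .
\]
By Fatou's lemma, $\nabla V=A\nabla\Omega$ for some $A$. Since $v\in L^{3,\infty}(\R)$, this means $v=A\omega$. Dominated convergence gives $B(-\infty)=-\lambda'(\frac13)A$. Thus $A$ does not depend on the sequence, and $u_r\rightharpoonup A\omega$ as $r\to0$.

\subsubsection{The strength is not zero}
Since $u_o\ge c_0$ on $(0,\delta_0)$ and $u_o\ge0$ on $(0,\infty)$, we have $U(re^{i\pi/4})-U(re^{3i\pi/4})\ge c>0$ for small $r$. The Dirichlet integral of $U$ over the sector between these rays diverges, so $G(u)(0)=\infty$. By Fatou's lemma $g(u)\to\infty$ as $x\to0$, and hence $u_o\to\infty$.

Let $M=(C_0+2)/(\lambda(0)-1)$. Choose successively:
\begin{itemize}
\item $\delta_1<\delta_0$ such that $u_o\ge2M$ on $(0,\delta_1)$;
\item $\delta<\delta_1$ such that $T(M\mathbf 1_{[\delta_1,\infty)})\le1$ on $(0,\delta)$;
\item $\eta>0$ such that $\eta\delta^{-1/3}\le M$ and $\lambda(0)\eta\delta_1^{-1/3}\le1$.
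\end{itemize}
The function $\ell=(\eta x^{-1/3}+M)\mathbf 1_{(0,\delta_1)}$ satisfies $T\ell\ge\ell+C_0$ on $(0,\delta)$ and $\ell\le u_o$ on $[\delta,\infty)$. By \eqref{super}, $d=(\ell-u_o)_+$ satisfies $d\le Td$. Take $b>\frac13$ with $\lambda(b)<1$. Since $d\le Cx^{-b}$, iteration gives $d\le C\lambda(b)^nx^{-b}$ for all $n$. Hence $d=0$, and $A\ge\eta>0$.

\subsubsection{Uniform convergence}
We have $u_r^2=G_1(u_r)+q_r$, with $q_r=F(u_r)+G^1(u_r)$. On bounded intervals, $F(u_r)=r^{2/3}F(u)(r\,\cdot)$ tends to $0$ in $H^{3/4}$, while $G^1(u_r)$ is bounded in $C^1$ and tends uniformly to $G^1(A\omega)>0$. Lemma~\ref{l:reg} bounds $u_r$ in $C^{1/5}(\{\frac12\le|x|\le2\})$. So $u_r\to A\omega$ uniformly on this set, which is the first assertion of the theorem.

Finally, $\phi'=-\cH w$ differs from $-\cH u$ by a function bounded near $0$. Since $\cH\mathbf 1_{[0,1]}\in L^{3/2,1}$, we have $\int_0^{\pm1}\cH u_r\to A\int_0^{\pm1}\cH\omega$. The identity $-\cH\omega=\sqrt3\,|x|^{-1/3}$ now gives the expansion of $\phi$. \qed

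\section{Solving the amplitude equation: waves of permanent form}\label{s:perm}

We prove Theorem~\ref{t:perm}. A pair $(u,c)$ is a travelling wave exactly when $v=u-c$ is not constant and $F(v)$ is constant; then $c=-\langle v\rangle$. By \eqref{mean}, the equation is
\begin{equation}\label{tw}
v^2=m^2+G(v),\qquad m=\langle v\rangle .
\end{equation}
By \eqref{lower}, $|v|$ is bounded below by a constant larger than $|m|$. In particular, $v$ takes both signs.

\subsection{Uniqueness}
The argument parallels the uniqueness proof for the Minkowski problem. Let $v,\tilde v$ be nonconstant solutions of \eqref{tw} with the same sign almost everywhere. Then
\[
v\tilde v=\big(m^2+G(v)\big)^{1/2}\big(\tilde m^2+G(\tilde v)\big)^{1/2}\ge m\tilde m+G(v,\tilde v).
\]
By \eqref{mean}, the two sides have the same mean. So equality holds in the Cauchy--Schwarz inequality at almost every point. Using one such point, we get $\tilde m=\alpha m$ and $\nabla\tilde V=\alpha\nabla V$ for some $\alpha>0$. Hence $\tilde v=\alpha v$.

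\subsection{Existence}
Let $\sigma=\pm1$ be constant on each arc of $\T\setminus\Sigma$, with alternating signs. For $\frac12<\vartheta<1$, the map $w\mapsto\sigma(1+\vartheta G(w))^{1/2}$ is a contraction of $L^2(\T)$. Indeed, $g$ is subadditive and $\|g(w)\|_2\le\|w\|_2$. Let $w_\vartheta$ be the fixed point and $v_\vartheta=w_\vartheta/\|w_\vartheta\|_2$. Since $|w_\vartheta|\ge1$,
\begin{equation}\label{apx}
F(v_\vartheta)+\e v_\vartheta^2=c_\vartheta,\qquad\e=(1-\vartheta)/\vartheta,
\end{equation}
with bounded constants $c_\vartheta$.

Take finitely many cut-off functions $\zeta\ge0$ such that the sets $\{\zeta=1\}$ cover $\T$, and each support is a short interval containing at most one point of $\Sigma$. After a translation and a change of sign, each $\zeta v_\vartheta$ satisfies the sign hypothesis of Lemma~\ref{l:up}. By \eqref{apx} and Lemma~\ref{l:loc}(iii), $F(\zeta v_\vartheta)+\e(\zeta v_\vartheta)^2$ is bounded in $L^2(\R)$. Hence
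\[
\int_{|v_\vartheta|>b}v_\vartheta^2\le C(b^{-1}+\e).
\]
For a fixed large $b$ and $\vartheta$ near $1$, this is at most $\frac12$. Then $\int\sigma v_\vartheta=\int|v_\vartheta|\ge1/(2b)$.

Let $v$ be a weak limit of $v_\vartheta$ as $\vartheta\to1$. Then $\sigma v\ge0$ and $v\ne0$, so $v$ is not constant. By \eqref{apx} and the weak continuity of $F$, $F(v)$ is constant. Thus $v$ solves \eqref{tw} and $\sigma v\ge c_0>0$, so $v$ has a shock at each point of $\Sigma$. Lemma~\ref{l:reg}, with $q=m^2+G^1(v)$, shows that $v$ is smooth elsewhere. This proves (i).

\subsection{Classification}
Let a nonconstant solution $v$ of \eqref{tw} be continuous outside a finite set. Since $|v|$ is bounded below, its sign is constant on each complementary arc. Since $v$ takes both signs, it changes sign at $2n\ge2$ points. By uniqueness, $v$ is a multiple of the wave just constructed for these points. This proves (ii). \qed

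\section{Solving the amplitude equation: the sawtooth}\label{s:saw}

\subsection{Preliminaries}
Put $s=1-\cos x$, $D_r(s)=(1-r)^2+2rs$ and $\cO=\mathbb C\setminus(-\infty,0]$. The \emph{Stieltjes functions} are the functions $S(s)=\int_{[0,1]}d\nu(r)/D_r(s)$, with $\nu$ a finite positive measure. We use two forms of the Nevanlinna representation \cite[Ch.~6--7]{SSV}. Let $Q$ be holomorphic on $\cO$ and real on $(0,\infty)$. Then $\Im Q\le0$ for $\Im s>0$ if and only if $Q=Q(2)+(2-s)S$ with $S$ Stieltjes. Such a $Q$ is itself Stieltjes if and only if $Q\ge0$ on $(0,\infty)$.

For $0\le r<1$,
\[
\sum_{k\ge1}r^{k-1}\sin kx=\frac{\sin x}{D_r},\qquad
\sum_{k\ge1}r^{k-1}\big(\cos kx-(-1)^k\big)=\frac{1-r}{1+r}\,\frac{2-s}{D_r},
\]
and $\langle(2-s)/D_r\rangle=1/(1-r)$. Therefore:
\begin{itemize}
\item $\cV$ consists of the square integrable functions $-\sin x\,S(s)$;
\item $\cC$ consists of the integrable functions $\mathrm{const}+(2-s)S(s)$.
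\end{itemize}
Elements of both cones are real analytic on $(0,2\pi)$. Nonconstant elements of $\cC$ decrease strictly on $(0,\pi)$. The cones are closed in $L^2$ and $L^1$ respectively.

If $Q=Q(\pi)+(2-s)S\in\cC$, then $\sqrt{S/s}$ is Stieltjes, by the criterion above. Hence
\[
\cR Q:=-\sin x\,\sqrt{S(s)/s}\ \in\cV,\qquad(\cR Q)^2=Q-Q(\pi).
\]
For $u=-\sum b_k\sin kx\in\cV$, we have $\psi=\sum a_k\cos kx\in\cC$ with $a_k=b_k/k$. By \eqref{symb},
\begin{equation}\label{Gk}
G(u)=\langle u^2\rangle+\sum_{k\ge1}\cos kx\sum_{l\ge1}l^2a_la_{k+l}.
\end{equation}
Shifts of completely monotone sequences are completely monotone. So, for $u,\tilde u\in\cV$,
\begin{equation}\label{Gmon}
G(u)\in\cC,\qquad\psi\preceq\tilde\psi\ \Longrightarrow\ G(u)\preceq G(\tilde u).
\end{equation}

\subsection{The comparison principle}

\begin{Lem}\label{l:lin}
Let $\alpha\ge0$, $0\ne v=-\sin x\,S\in\cV$, and $f\in\cC$ with $f(\pi)=0$. The equation $\alpha d+vd_x=f$ has exactly one solution on $(0,\pi)$ that tends to $0$ at $\pi$. It satisfies $0\le\alpha d\le f$, and its even extension belongs to $\cC$ if it is integrable. The solution depends continuously on $S$, for locally uniform convergence in $\cO$.
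\end{Lem}

\begin{proof}
The equation reads $\alpha d-(2-s)sS(s)\,d_s=f$. Let $Y_\rho$ be the flow of the vector field $(2-s)sS(s)$. The map $\xi=(\sqrt2-\sqrt s)/(\sqrt2+\sqrt s)$ sends $\cO$ onto the unit disc. It turns the flow into
\[
\xi'=-\sqrt2\,\xi\,\sqrt s\,S(s),
\]
which has the form studied by Berkson and Porta \cite{BP}. Since $\Re(\sqrt s/D_r)>0$ on $\cO$, $|\xi|$ decreases exponentially, uniformly on compact sets. Thus $Y_\rho$ is a holomorphic self-map of $\cO$ for $\rho\ge0$. It preserves the upper half-plane, because $(0,\infty)$ is a union of trajectories. Integration along trajectories gives
\[
d(s)=\int_0^\infty e^{-\alpha\rho}f(Y_\rho(s))\,d\rho .
\]
So $d$ is holomorphic on $\cO$, with $\Im d\le0$ for $\Im s>0$. For $0<s<2$ we have $0\le f(Y_\rho(s))\le f(s)$. All the assertions follow from this formula.
\end{proof}

Let $u,\tilde u\in\cV$ and $\alpha\ge0$. Applying the lemma with $v=u+\tilde u$ and $d=\tilde\psi-\psi+\mathrm{const}$, we obtain
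\begin{equation}\label{comp}
\alpha\psi+u^2\preceq\alpha\tilde\psi+\tilde u^2\ \Longrightarrow\ \psi\preceq\tilde\psi .
\end{equation}

\subsection{Construction of the sawtooth}
The function $u(x)/t$ solves \eqref{eq} if $F(u)=2\psi$. We start from the Burgers sawtooth $u_1=x-\pi=-2\sum k^{-1}\sin kx$, $0<x<2\pi$, for which $u_1^2=2\psi_1+\mathrm{const}$. Define
\[
u_{n+1}=\cR\big(2\psi_n+G(u_n)\big)\in\cV .
\]
By \eqref{Gmon}, \eqref{comp} and induction, $u_n^2\preceq u_{n+1}^2$ and $\psi_n\preceq\psi_{n+1}$. Consequently
\begin{equation}\label{sub}
2\psi_n-F(u_n)=u_{n+1}^2-u_n^2+\mathrm{const}\in\cC .
\end{equation}
We use this twice to bound the coefficients $b_k$ of $u_n$, which are nonincreasing in $k$.

First, the function in \eqref{sub} has zero mean, so it is nonpositive at $\pi$. Since $u_n(\pi)=0$, \eqref{lower} gives
\[
c\,b_1^2\le G(u_n)(\pi)\le-2\psi_n(\pi)\le2b_1 .
\]
Hence $b_1\le C$.

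Second, the cosine coefficients of $F(u_n)$ satisfy $F_k\le2b_k/k$, where
\[
F_k=\sum_{l\ge1}\frac{k\,b_lb_{k+l}}{k+l}-\frac12\sum_{l+m=k}b_lb_m .
\]
Divide by $k$ and sum. The series converge absolutely by Hardy's inequality, and
\[
\frac{\pi^2}3b_1\ge\sum_{l<m}\frac{l\,b_lb_m}{m(l+m)}-\sum_m\frac{b_m^2}{4m}\ge\sum_m\frac{m-2}{4m}\,b_m^2 .
\]
So $u_n$ is bounded in $L^2$. Its coefficients increase with $n$, hence $u_n$ converges in $L^2$ to some $0\ne u_*\in\cV$. By \eqref{sub}, $F(u_*)=2\psi_*$.

Since $u_*^2=2\psi_*+G(u_*)\in\cC$, the profile is increasing on $(0,2\pi)$. Since $F(u_*)\in H^1$, it has a compressive shock at $0$. Theorem~\ref{t:cusp} gives, as $y\to0$,
\[
\sum_kkb_ke^{-ky}=-\partial_xU_*(0,y)\sim|A_*|\,\partial_x\Omega(0,y)=\tfrac23|A_*|\,y^{-4/3}.
\]
Karamata's Tauberian theorem and the monotonicity of $b_k$ yield the stated asymptotics. This proves Theorem~\ref{t:saw}(i).

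\subsection{The evolution problem}
We use the implicit Euler scheme. Each step is solved by a monotone iteration based on the following lemma.

\begin{Lem}\label{l:res}
Let $\alpha>0$, $0\ne u_0\in\cV$ and $R\in\cC$, with $R\preceq u_0^2$. There is $u\in\cV$ such that $\psi\preceq\psi_0$ and $\alpha\psi+u^2=\alpha\psi_0+R+\mathrm{const}$.
\end{Lem}

\begin{proof}
Let $f=u_0^2-R+R(\pi)$. The set $\mathcal D=\{d\in\cC:0\le\alpha d\le f\}$ is convex. It is compact for locally uniform convergence in $\cO$, because the representing measures $\nu$ are bounded. For $d\in\mathcal D$, put $u=\cR(R+\alpha d)$ and solve $\alpha d^\sharp+(u+u_0)d^\sharp_x=f$ by Lemma~\ref{l:lin}. The map $d\mapsto d^\sharp$ is continuous from $\mathcal D$ to itself, so it has a fixed point by the Schauder--Tychonoff theorem. At the fixed point, $(u+u_0)d_x=f-\alpha d=u_0^2-u^2$. Hence $d=\psi_0-\psi+\mathrm{const}$, and the lemma follows.
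\end{proof}

\subsubsection{One time step}
Let $\tau>0$ and $\alpha=2/\tau$. Suppose that
\begin{equation}\label{ind}
u_0\in\cV,\qquad F(u_0)\in\cC,\qquad c_-\psi_*\preceq\psi_0\preceq c_+\psi_*,\qquad 0<c_-\le c_+ .
\end{equation}
Define $c'_\pm>0$ by $c'_\pm+\tau(c'_\pm)^2=c_\pm$. Then
\begin{equation}\label{bar}
\alpha c'_\pm\psi_*+(c'_\pm u_*)^2=\alpha c_\pm\psi_*+G(c'_\pm u_*).
\end{equation}
Starting from $u^{(0)}=c'_-u_*$, solve successively
\[
\alpha\psi^{(j+1)}+(u^{(j+1)})^2=\alpha\psi_0+G(u^{(j)})+\mathrm{const}.
\]
Lemma~\ref{l:res} applies at each stage. Indeed, $\psi^{(j)}\preceq\psi_0$ gives $G(u^{(j)})\preceq G(u_0)\preceq u_0^2$. By \eqref{Gmon}, \eqref{comp}, \eqref{bar} and induction,
\[
c'_-\psi_*\preceq\psi^{(j)}\preceq\psi^{(j+1)}\preceq c'_+\psi_* .
\]
So $u^{(j)}$ converges in $L^2$. The limit $u$ satisfies $F(u)=\alpha(\psi_0-\psi)\in\cC$. Thus $u$ solves one implicit step and satisfies \eqref{ind} with $c'_\pm$ in place of $c_\pm$.

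\subsubsection{Passage to the limit}
Iterate this step, starting from $c_-=1/T_2$ and $c_+=1/T_1$, and interpolate linearly in time. The Fourier coefficients of the approximate solutions are dominated by those of $u_*/T_1$. Each of them is Lipschitz in time, uniformly in $\tau$, because $\|F(u)\|_1\le2\|u\|_2^2$. So a subsequence converges in $C([0,T];L^2)$, for every $T$, as $\tau\to0$. The limit is a weak solution with values in $\cV$.

The constants $c_\pm$ converge to solutions of $\dot c=-c^2$. Hence
\[
\psi_*/(t+T_2)\preceq\psi(t)\preceq\psi_*/(t+T_1).
\]
Elements of $\cC$ are nonincreasing on $(0,\pi)$, so differentiation gives the bounds on $u/u_*$.

Finally, let $f$ be as in the last sentence of Theorem~\ref{t:saw}. Put $u^{(0)}=u_*/T_2$ and $u^{(j+1)}=\cR(f+G(u^{(j)}))$. By \eqref{Gmon} and \eqref{comp}, the sequence $\psi^{(j)}$ increases and stays below $\psi_*/T_1$ in the order $\preceq$. The limit $u_0$ satisfies $F(u_0)=f\in\cC$ and the required bounds. This proves Theorem~\ref{t:saw}(ii). \qed

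\section{The dissipation phenomenon}\label{s:diss}

We prove Theorem~\ref{t:energy} by a commutator argument in the manner of \cite{CET}.

\subsection{The energy flux}
By \eqref{eq} and \eqref{green}, $\frac d{dt}E(P_{r/2}*u)=\Pi_r(u)$, where
\begin{align}
\Pi_r(u)&=-\tfrac12\int F(u)\,P_r*\cH u\,dx=\iint U^2(x,y)\,U_x(x,y+r)\notag\\
&=\iint\big(U^2(x,y)-U^2(x,y+r)\big)U_x(x,y+r).\label{Pi}
\end{align}
In case (i) we have $F(u)\in L^{3/2}$ and $\cH u\in L^3$. In case (ii) both are in $L^2$. In either case we may let $r\to0$, and we obtain
\[
\frac{dE}{dt}=\Pi_0(u)=-\tfrac12\int F(u)\,\cH u\,dx .
\]
By \eqref{Pi}, $\Pi_0$ vanishes on smooth functions. It is continuous on $L^3(\T)$. This proves (i).

\subsection{The contribution of a shock}
Let $u$ be as in (ii) at a fixed time, with shocks at the points $x_j$. Let $\rho$ be the distance from $z$ to these points. Theorem~\ref{t:cusp} gives
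\[
|U|\le C\rho^{-1/3},\qquad|\nabla U|\le C\rho^{-8/15}y^{-4/5}\qquad(y\le2).
\]
The region $y>1$ contributes $O(r)$ to \eqref{Pi}. In the part of $\{y\le1\}$ closest to $x_j$, replace $z$ by $x_j+rz$. The rescaled integrand is bounded by the integrable function
\[
C|z|^{-2/3}(1+|z|)^{-11/15}(1+y)^{-8/5}.
\]
Moreover, $r^{1/3}U(x_j+rz)\to A_j\Omega(z)$ locally uniformly. By dominated convergence, $\Pi_0(u)=\gamma\sum A_j^3$ for an absolute constant $\gamma$.

To find $\gamma$, apply the same argument on $\R$ to $u=\zeta\omega$, where $\zeta\ge0$ is a cut-off function equal to $1$ near $0$. Here $F(u)\in L^2$, by Lemmas~\ref{l:loc}(i) and~\ref{l:ker}. We get $\gamma=\frac12\int F(u)\Re W$. As $b\to\infty$, $b\arg(1+W/b)\to u$ in $L^2$. Taking Hilbert transforms, $b\log|1+W/b|\to\Re W$ in $L^2$. Thus \eqref{logid} gives
\[
\gamma=\lim_{b\to\infty}2b\iint\frac{yU^2|\nabla U|^2}{|b+W|^2}=2\iint\frac{y\,\Omega^2|\nabla\Omega|^2}{|1+W_0|^2},\qquad W_0=2(-iz)^{-1/3}.
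\]
For the second equality, note that $W-W_0$ is smooth near $0$ and that the region away from $0$ contributes $O(1/b)$. After replacing $z$ by $z/b^3$, the remaining integrand is dominated by $C\min(|z|^{-5/3},|z|^{-7/3})$.

Take $W_0=Re^{i\beta}$, $|\beta|<\pi/6$, as the variable of integration. Then $y=8R^{-3}\cos3\beta$, and $\int_0^\infty|1+Re^{i\beta}|^{-2}dR=\beta/\sin\beta$. Therefore
\[
\gamma=16\int_{-\pi/6}^{\pi/6}\beta\sin\beta\cos3\beta\,d\beta=\pi-\frac{3\sqrt3}2 .
\]
This completes the proof of Theorem~\ref{t:energy}. \qed

\appendix

\section{Calculations for homogeneous functions}\label{a:alg}

We prove Lemma~\ref{l:ker}. For $0<\Re b<1$, let
\[
v_b=\sgn(x)|x|^{-b}=\frac1{\Gamma(b)\sin(\pi b/2)}\int_0^\infty k^{b-1}\sin kx\,dk .
\]
By \eqref{symb}, $G(\sin kx,\sin lx)=\frac{\min(k,l)}{2\max(k,l)}\cos(k-l)x$. Let $0<a<1-\Re b$, and integrate against $k^{a-1}l^{b-1}$. The integral converges absolutely after pairing with a Schwartz function. With $m=|k-l|$ and $\mathrm B$ the Beta function,
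\[
G(v_a,v_b)=\frac{\mathrm B(1+a,1-a-b)+\mathrm B(1+b,1-a-b)}{2\Gamma(a)\Gamma(b)\sin\frac{\pi a}2\sin\frac{\pi b}2}\int_0^\infty m^{a+b-1}\cos mx\,dm .
\]
By the reflection formula, this equals $\Lambda(a,b)|x|^{-a-b}$, where
\[
\Lambda(a,b)=\frac{\dfrac{a\sin\pi b}{1-b}+\dfrac{b\sin\pi a}{1-a}}{4\sin\frac{\pi a}2\,\sin\frac{\pi b}2\,\sin\frac{\pi(a+b)}2},\qquad
\Lambda(a,a)=\frac a{(1-a)(1-\cos\pi a)} .
\]
Put $\lambda(b)=\Lambda(\frac13,b)$. Then $\lambda(\frac13)=1$, which means $G(\omega)=\omega^2$. By the symmetry of $\Lambda$, $\lambda'(\frac13)=\frac12(\frac92-\pi\sqrt3)<0$. Also $\lambda(0)=\frac{3\sqrt3}{2\pi}+\frac23>1$. With $p=\frac b2+\frac16$,
\[
\lambda(b)=\frac{3\sqrt3}{4\pi^2}\,\mathrm B\big(1+\tfrac b2,1-\tfrac b2\big)\,\mathrm B(p,1-p)+\frac{\sqrt3}{12\pi}\,\mathrm B\big(p,\tfrac13\big)\,\mathrm B\big(1-p,\tfrac23\big).
\]
For $-\frac13<\Re b<\frac53$, each Beta factor is the Mellin transform of a nonnegative function. Products correspond to multiplicative convolutions. Hence $\lambda(b)=\int t^{-b}K(t)\,dt/t$ with $K\ge0$.

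On odd functions, the map $u\mapsto x^{1/3}G(u,\omega)$ is bounded from $L^2(\R)$ to $L^2(0,\infty)$, since it is dominated by $g(u)$. An odd $u\in C_c^\infty(\R\setminus\{0\})$ is a superposition of the functions $v_b$, $\Re b=\frac12$, with rapidly decreasing coefficients. On this line, the gradient of the Poisson extension of $v_b$ is $O(|b||z|^{-3/2})$. So Fubini's theorem shows that the map agrees with $T$ on such $u$. By density, it agrees with $T$ on all odd $u\in L^2$. \qed

\section{Proof of Lemma \ref{l:loc}}\label{a:loc}

Since $y|\nabla P_y|\le CP_y$, we have
\[
\int y^2|\nabla U|^2(1+x^2)^{-1}dx\le CN(u)^2\qquad(y\le1).
\]
This gives the second estimate in (i).

Let $\chi\in C_c^\infty(J)$ equal $1$ near $\overline I$. For $x\in I$ and $x'\in\operatorname{supp}(1-\chi^2)$, all $x$-derivatives of $yP_y(x-x')$ are $O(y^2(1+x'^2)^{-1})$. So inserting $1-\chi^2(x')$ in the integral for $G_\e(u)$ produces a function whose $C^k(I)$ norms are $O(\e N(u)^2)$. In (i) and (ii) it therefore suffices to treat the part with $\chi^2(x')$. We use that convolution with $P_y$ is a contraction on every $H^s$.

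(i) We have $G_\e(u)-G_\e(\zeta u)=G_\e(v,u+\zeta u)$, with $v=(1-\zeta)u$. For $y\le1$,
\[
\|\chi\nabla V\|_{C^1}\le CN(u),\qquad\|\chi\nabla P_y*(u+\zeta u)\|_{H^{3/4}}\le Cy^{-7/4}N(u).
\]
The claim follows from $\int_0^\e y^{-3/4}dy=4\e^{1/4}$.

(ii) Since $H^s\subset C^{2\beta}$, we have $\|\chi\nabla U\|_\infty\le Cy^{2\beta-1}$. Also $\|\chi\nabla U\|_{H^{s+\beta}}\le Cy^{-1-\beta}$. Hence $y\|\chi^2|\nabla U|^2\|_{H^{s+\beta}}\le Cy^{\beta-1}$, which is integrable on $(0,1)$.

(iii) By (i) and the bound on $G^1$, we may replace $u$ by $\zeta_1u$, where $\zeta_1\in C_c^\infty$ equals $1$ near $\operatorname{supp}\zeta$. So let $u\in L^2(\R)$. It suffices to prove
\begin{equation}\label{commut}
\big|g(\zeta u)-|\zeta|g(u)\big|\le C\|u\|_2 ,
\end{equation}
because $F(\zeta u)-\zeta^2F(u)=\zeta^2G(u)-G(\zeta u)$ and $g$ is bounded on $L^2$.

By translation, consider the point $0$. The left-hand side of \eqref{commut} is at most $g(v)(0)$, where $v=(\zeta-\zeta(0))u$, and
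\[
g(v)(0)^2=\frac2\pi\iint\frac{y^2|\nabla V|^2}{|z|^2}.
\]
From $|v(s)|\le C\min(1,|s|)|u(s)|$ and $|s|\le|z|+|z-s|$, we get
\[
y|\nabla V|\le CP_y*|u|,\qquad y|\nabla V|\le C|z|\,P_y*|u|+Cy^{1/2}\|u\|_2 .
\]
Use the first bound for $|z|>1$, where $|z|^{-2}\le4(1+y)^{-2}$, and the second for $|z|<1$. This gives $g(v)(0)\le C\|u\|_2$. \qed

\end{document}
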